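\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\cl}[1]{\overline{#1}}

\title{Maximum-Area Rectangles in a Polygon:\\
A Short Proof with Cubic Time and Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Choi, Lee and Ahn showed that a maximum-area rectangle of arbitrary
  orientation in a polygon with $n$ vertices, $k$ of them reflex, can be
  found in $O(n^3\log n)$ time and $O(kn^2)$ space, even if the polygon has
  holes. We give a short proof of their theorem that needs no classification
  of contacts and no data structure beyond a sorted list. It also improves
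  the bounds to $O(n^3)$ time and $O(n)$ space. The same time and working
  space suffice to report all maximum-area rectangles.
\end{abstract}

\section{Introduction}
Fitting a rectangle of maximum area into a polygon with $n$ vertices is a
classical problem of geometric optimization. For a convex polygon, Alt et
al.~\cite{Alt} found the best axis-aligned rectangle in $O(\log n)$ time.
Cabello et al.~\cite{Cabello} allowed every orientation and obtained
$O(n^3)$ time. They divide the set of parallelograms in the polygon into
$O(n^3)$ simplices and solve a problem of constant size in each.

For nonconvex polygons, Daniels et al.~\cite{Daniels} solved the
axis-aligned problem in $O(n\log^2 n)$ time, and Boland and
Urrutia~\cite{Boland} in $O(n\log n)$ time when there are no holes. Choi,
Lee and Ahn~\cite{CLA,CLAj} solved the problem for arbitrary orientations,
with holes allowed. Their algorithm takes $O(n^3\log n)$ time. It uses
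$O(kn^2)$ space to find one optimal rectangle, where $k\ge1$ counts the
reflex vertices, and $O(n^3)$ space to report all of them. It distinguishes
six types of contact between the rectangle and the polygon, most with several
subtypes. To enumerate them it maintains staircases under rotation and uses
data structures for ray shooting and triangular range searching. We know of
no simpler proof of these bounds in the literature.

The problem is easier when the obstacles are $n$ points. At a fixed
orientation, one downward scan lists the maximal empty rectangles that have a
given point on their top side; see Naamad et al.~\cite{Naamad} and De and
Nandy~\cite{De}. Chaudhuri et al.~\cite{Chaudhuri} handled all orientations
in $O(n^3)$ time and $O(n^2)$ space, spending linear time on each orientation
that aligns two points.

\subsection{Our results}
We show that the method for points also works for polygons. Grow a rectangle
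in the polygon $P$ into a box, ignoring the edges of $P$ and stopping only at
vertices visible from the center of the rectangle. The box may stick out of
$P$. However, the piece of $P$ in the box that contains the rectangle is
convex, and every edge bounding it is reached by an axis-parallel ray from
one of the stopping vertices. So at most four vertices determine the piece,
and its description survives a rotation of the axes until one of them is
aligned with another vertex. There are $O(n^2)$ alignments, and after each
one a downward scan finds the $O(n)$ new pieces. This covers the set of
\emph{all} rectangles in $P$ by $O(n^3)$ sets of constant complexity. We
never ask how an optimal rectangle touches $P$, we never test a rectangle for
containment, and holes need no separate treatment.

Several ingredients are borrowed. The scan and the count of alignments come
from the work on points~\cite{Naamad,Chaudhuri,De}, and optimizing over cells
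of constant size from Cabello et al.~\cite{Cabello}. Choi et al.~\cite{CLA}
also rotate the axes, shoot axis-parallel rays from vertices, and look down
from a vertex on the top side. Requiring a shape to avoid only the visible
vertices is familiar from constrained Delaunay triangulations~\cite{Chew}.
Our contribution is the passage from polygons to points in
Lemmas~\ref{lem:cover} and~\ref{lem:test}.

\begin{theorem}\label{thm:main}
  Let $P$ be a polygon with $n$ vertices, possibly with holes. A
  maximum-area rectangle contained in $P$ can be found deterministically in
  $O(n^3)$ time and $O(n)$ space. All such rectangles can be reported in the
  same time and working space, with output of size $O(n^3)$.
\end{theorem}

This implies the main theorem of~\cite{CLA}, as well as its second theorem,
which gives $O(n^3)$ time and $O(n)$ space for convex polygons. We do not
assume that there are finitely many optimal rectangles. If there are, we list
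them. Otherwise we list $O(n^3)$ families, each with a description of
constant size, whose union is the set of optimal rectangles.

\section{Preliminary}
The polygon $P$ is closed, and its boundary consists of pairwise disjoint
simple closed chains. General position is not required. The words
\emph{vertex} and \emph{edge} always refer to $P$, and a \emph{largest
rectangle} is one of maximum area in $P$. For an edge $e$, let $h_e$ be the
closed halfplane that coincides with $P$ near the interior points of $e$. A
point $p$ \emph{sees} $q$ if the segment $pq$ lies in $P$. A segment
\emph{crosses} an edge if they meet in a single point, interior to both. Such
a segment does not lie in $P$. We write $\cl K$ for the closure of $K$. Like
the earlier exact algorithms~\cite{Cabello,CLA}, ours solves algebraic
problems of constant size, so we use the real RAM with roots of
bounded-degree polynomials at unit cost.

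At \emph{orientation} $\theta$, taken modulo $2\pi$, the coordinate axes are
rotated by $\theta$. Coordinates $p_x,p_y$ and words such as ``below'' refer
to these axes. An orientation is \emph{critical for a vertex $v$} if the
horizontal or vertical line through $v$ contains another vertex. Each vertex
has fewer than $4n$ critical orientations, and their set is invariant under
adding $\pi/2$. An orientation is \emph{regular} if it is critical for no
vertex.

At an orientation not critical for $v$, let $N(v)$ be the set of edges
containing a point that $v$ sees horizontally or vertically. It consists of
the two edges at $v$ and at most one edge in each of the four directions, and
we find it in $O(n)$ time by inspecting all edges. Between consecutive
critical orientations of $v$, the four rays from $v$ pass over no vertex.
Hence $N(v)$ does not change, and every other vertex stays in the same open
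quadrant of $v$.

\subsection{Boxes and wedges}
A \emph{box} is a nonempty open set $(x_1,x_2)\times(y_1,y_2)$, where
infinite bounds are allowed. It has one \emph{side} for each finite bound.
Sides do not include their endpoints.

Let the orientation be noncritical for a vertex $t$. Near $t$, the polygon
coincides with a closed cone with apex $t$. The part of this cone strictly
below $t$ has at most two connected components, the \emph{wedges} of $t$.
(There are two when $t$ is reflex and both its edges point down.) Every point
below $t$ that $t$ sees lies in a wedge. For a wedge $W$ of $t$, let
\[
  S(W)=\{\text{vertices in $W$ that $t$ sees}\}.
\]
If $t$ lies on the top side of a box $B$, the points of $W$ close to $t$ all
lie in one connected component of $B\cap P$, which we denote by $K(W,B)$.

\subsection{Components without vertices}
We need two variants of well-known facts on visibility.

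\begin{lemma}\label{lem:convex}
  Let $B$ be a box and $K$ a component of $B\cap P$ that contains no vertex.
  Then $K$ is convex. If an edge $e$ meets $K$, then $e\cap B$ lies in $K$
  and has both endpoints on the boundary of $B$.
\end{lemma}
\begin{proof}
  If $e$ meets $K$, the connected set $e\cap B$ lies in $K$. So $e$ has no
  endpoint in $B$, and $e\cap B$ is the whole intersection of $B$ with the
  line through $e$. Near each point of this chord $P$ coincides with $h_e$.
  Thus no path in $B\cap P$ can leave $h_e$, and $K\subseteq h_e$.

  Let $p,q\in K$. If $pq$ left $P$, it would first do so at a point of $K$.
  This point is interior to an edge $e$, and we would have $q\notin h_e$,
  which is impossible. So $pq$ lies in $B\cap P$, and therefore in $K$.
\end{proof}

\begin{lemma}\label{lem:see}
  Let $B$ be a box and $K$ a component of $B\cap P$ that contains a vertex.
  \begin{enumerate}
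  \item[(a)] Every point $z\in K$ sees a vertex in $B$.
  \item[(b)] If $K=K(W,B)$ for a wedge $W$ of a vertex $z$ on the top side
    of $B$, then $B$ contains a point of $S(W)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Move a point $p$ along a path in $K$ that ends at a vertex. In~(a) start
  at $z$, and in~(b) start at a point of $W$ close to $z$. Stop at the last
  moment up to which $z$ has always seen $p$. This moment exists since $P$
  is closed.

  Suppose that $zp$ now contains no vertex lying in $B$. Then $p$ has not
  reached the end of the path, and $zp$ contains no vertex except possibly
  $z$. Such a segment is a single point, or lies within one edge, or has its
  relative interior in the interior of $P$. In each case $z$ sees all points
  of $P$ near $p$, contrary to the choice of the moment. So $z$ sees a
  vertex in $zp\cap B$. In~(b), the point $p$ has stayed below $z$ and
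  visible from $z$. It has therefore stayed in $W$, and the vertex lies in
  $W$ too.
\end{proof}

\section{Computing the frames at a fixed orientation}\label{sec:fixed}
We work with the maximal boxes that hang from a vertex and avoid the finite
set $S(W)$. See Figure~\ref{fig:frame}.

\begin{definition}
  A \emph{frame} of a vertex $t$ is a pair $(W,B)$ of a wedge $W$ of $t$ and
  a box $B$ disjoint from $S(W)$, such that the top side of $B$ contains $t$
  and every other side of $B$ contains a point of $S(W)$. These vertices,
  including $t$, are the \emph{pins} of the frame. Its \emph{room} is the
  set of points of $W\cap B$ that $t$ sees.
\end{definition}

\begin{figure}[t]
  \centering
  \begin{tikzpicture}[scale=.7]
    \fill[gray!35] (3,4.8)--(3.5,4)--(4.1,4.8)--cycle;
    \fill[gray!35] (-.8,2.3)--(0,2)--(-.8,1.6)--cycle;
    \fill[gray!35] (6.8,3)--(6,2.6)--(6.8,2.3)--cycle;
    \fill[gray!35] (1.6,-.8)--(2,0)--(2.5,-.8)--cycle;
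    \fill[gray!35] (-.8,2.5)--(2.88,4.8)--(-.8,4.8)--cycle;
    \fill[gray!35] (3.5,-.8)--(6.8,1.84)--(6.8,-.8)--cycle;
    \draw (3,4.8)--(3.5,4)--(4.1,4.8) (-.8,2.3)--(0,2)--(-.8,1.6)
          (6.8,3)--(6,2.6)--(6.8,2.3) (1.6,-.8)--(2,0)--(2.5,-.8)
          (-.8,2.5)--(2.88,4.8) (3.5,-.8)--(6.8,1.84);
    \draw[dashed] (0,0) rectangle (6,4);
    \draw[->,very thick] (3.5,4)--(1.6,4);
    \draw[->,very thick] (6,2.6)--(6,1.2);
    \fill (3.5,4) circle (2.5pt) node[below] {$t$};
    \fill (0,2) circle (2.5pt) node[right] {$l$};
    \fill (6,2.6) circle (2.5pt) node[left] {$r$};
    \fill (2,0) circle (2.5pt) node[above] {$b$};
    \node at (1,3.25) {$e$};
    \node at (4.95,.85) {$e'$};
    \node at (3,2) {room};
  \end{tikzpicture}
  \caption{A frame with pins $t,l,r,b$. The box is dashed and the exterior
    of $P$ is gray. The edges that cut the room are $e\in N(t)$ and
    $e'\in N(r)$.}
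  \label{fig:frame}
\end{figure}

At a regular orientation each side has exactly one pin. We first show that
every rectangle at such an orientation fits in a room, and that any of the
pins can serve as the top one.

\begin{lemma}\label{lem:cover}
  Let $R\subseteq P$ be a rectangle that is axis-aligned at a regular
  orientation. There is a box $B$ with at least one side, and with a vertex
  on every side, such that the following holds for each of these vertices
  $t$. If the axes are turned by a multiple of $\pi/2$ to put $t$ on the top
  side, then $t$ has a frame $(W,B)$ whose room contains the interior
  of~$R$.
\end{lemma}
\begin{proof}
  Let $z$ be the center of $R$, and $V$ the set of vertices that $z$ sees.
  The interior of $R$ is a box disjoint from $V$. Push its sides outward one
  at a time, each until it contains a point of $V$ or has gone to infinity.
  The resulting box $B$ is disjoint from $V$. It has a side, since
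  $V\neq\emptyset$ by Lemma~\ref{lem:see}(a) applied to the whole plane.

  Let $K$ be the component of $B\cap P$ containing the interior of $R$. It
  contains no vertex by Lemma~\ref{lem:see}(a), so it is convex by
  Lemma~\ref{lem:convex}. Each side of $B$ contains exactly one vertex. This
  vertex is seen by $z$, and so lies in $\cl K$.

  Let $t$ be one of these vertices and put it on top. As $\cl K$ is a convex
  subset of $P$, the vertex $t$ sees all of it. The part of $\cl K$ below
  $t$ is connected, so it lies in a single wedge $W$ of $t$. This part
  includes the interior of $R$ and the vertices on the other sides of $B$.
  It remains to show that $B$ is disjoint from $S(W)$. The open segment $tz$
  lies in $K\cap W$, so $K=K(W,B)$. For $v\in S(W)\cap B$, the segment $tv$
  without $t$ would lie in $B\cap P$ and start in $K$. This gives $v\in K$,
  but $K$ contains no vertex.
\end{proof}

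Next we show that at most $18$ edges decide which points belong to a room.
The bottom pin plays no part in this, which lets us use the lemma while we
are still searching for that pin.

\begin{lemma}\label{lem:test}
  Let $W$ be a wedge of $t$, and $B$ a box disjoint from $S(W)$ with $t$ on
  its top side. Suppose that its left and right sides, where present,
  contain points $l,r\in S(W)$, and that the orientation is critical for
  none of $t,l,r$. Let $N=N(t)\cup N(l)\cup N(r)$, omitting the terms of
  absent sides. If $p\in W$ lies in $B$ or on its bottom side, then $t$ sees
  $p$ if and only if $tp$ crosses no edge of $N$.
\end{lemma}
\begin{proof}
  The component $K=K(W,B)$ contains no vertex by Lemma~\ref{lem:see}(b), so
  $\cl K$ is a convex subset of $P$ by Lemma~\ref{lem:convex}. It contains
  $t$. It also contains $l$ and $r$, because the open segments $tl$ and $tr$
  lie in $B\cap P$ and start in $K$.

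  If $t$ sees $p$, then $tp$ crosses no edge. Suppose that $t$ does not see
  $p$. The open segment $tp$ lies in $B$ and starts in $K$, so it first
  leaves $P$ at a point of $K$. This point is not a vertex, so $tp$ crosses
  an edge $e$ there. By Lemma~\ref{lem:convex}, both endpoints of $e\cap B$
  lie in $\cl K$ and on the boundary of $B$. They cannot both lie on the
  line of the bottom side, since $e$ meets $B$. So one of them, $w$, lies on
  the line of the top, left or right side. The corresponding vertex
  $v\in\{t,l,r\}$ sees $w$ along this line, as both points are in $\cl K$.
  Hence $e\in N(v)$.
\end{proof}

\begin{lemma}\label{lem:scan}
  Suppose that, at a regular orientation, we are given all sets $N(v)$ and
  the vertices sorted by $y$-coordinate. Then any vertex $t$ has at most
  $2n$ frames, and they can be listed in $O(n)$ time.
\end{lemma}
\begin{proof}
  Treat each wedge $W$ of $t$ separately. For $-\infty\le y<t_y$, let $J(y)$
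  be the largest open interval around $t_x$ that avoids $v_x$ for all
  $v\in S(W)$ with $v_y>y$. By definition, the frames with wedge $W$ have
  the boxes
  \[
    J(v_y)\times(v_y,t_y)\quad\text{for $v\in S(W)$ with $v_x\in J(v_y)$},
    \qquad\text{and}\qquad J(-\infty)\times(-\infty,t_y).
  \]
  Scan the vertices $v$ below $t$ from top to bottom. Maintain $J=J(v_y)$,
  initially the whole line, and the vertices $l,r$ that define its finite
  endpoints. Skip $v$ if $v_x\notin J$ or $v\notin W$. Otherwise, decide in
  $O(1)$ time whether $t$ sees $v$ by applying Lemma~\ref{lem:test} to the
  box $J\times(v_y,t_y)$. If it does, output this box, cut $J$ at $v_x$, and
  keep the part containing $t_x$. After the scan, output
  $J\times(-\infty,t_y)$.
\end{proof}

\section{Computing the frames at all orientations}\label{sec:rotate}
Let $(W,B)$ be a frame of $t$ at a regular orientation $\theta$. Its
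\emph{lifetime} is the largest open interval $I$ around $\theta$ that
contains no critical orientation of any of its pins. The wedge $W$ is the
part below $t$ of the cone $H=\bigcap h_e$, where $e$ ranges over the zero,
one or two edges at $t$ that bound $W$. For $\varphi\in I$, let $W_\varphi$
be the part of $H$ below $t$ at orientation $\varphi$. Let $B_\varphi$ be the
box at orientation $\varphi$ whose finite bounds are given by the same pins
in the same roles.

\begin{lemma}\label{lem:persist}
  For every $\varphi\in I$, the pair $(W_\varphi,B_\varphi)$ is a frame of
  $t$ with the same pins as $(W,B)$, and each pin $v$ has the same set
  $N(v)$ as at $\theta$.
\end{lemma}
\begin{proof}
  Let $v$ be a pin. Throughout $I$, the set $N(v)$ is fixed and every other
  vertex stays in the same open quadrant of $v$. In particular each edge at
  $t$ keeps pointing up or keeps pointing down, so $W_\varphi$ is a wedge.
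  The set $S(W_\varphi)$ consists of the vertices in $H$ that are below $t$
  and seen by $t$, so it equals $S(W)$. Finally, the quadrants of the pins
  in which a vertex lies determine whether it is in $B_\varphi$, and for a
  pin they determine whether it is on its side.
\end{proof}

Represent a rectangle by its four corners in cyclic order, as a point of
$\mathbb R^8$. Consider the rectangles that are axis-aligned at some
$\varphi\in I$ and have their interior in the room of
$(W_\varphi,B_\varphi)$. The closure of this set is the \emph{cell} of the
frame. Since $P$ is compact, a cell is a compact set of rectangles contained
in $P$, some of which may be degenerate. The frames $(W_\varphi,B_\varphi)$
for regular $\varphi\in I$ all have the same lifetime and the same cell.

By Lemmas~\ref{lem:test} and~\ref{lem:persist}, the room at $\varphi\in I$ is
\begin{equation}\label{eq:room}
  \{p\in H\cap B_\varphi \mid tp\text{ crosses no edge of }N\},
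\end{equation}
where $N$ is a fixed set of at most $18$ edges. So a cell is specified in
$O(1)$ space by the pins, $H$, $N$ and $I$.

\begin{lemma}\label{lem:cells}
  In $O(n^3)$ time and $O(n)$ working space we can list at most $8n^3$ cells
  such that every rectangle of positive area in $P$ belongs to one of them.
\end{lemma}
\begin{proof}
  We visit the critical orientations $\alpha$ in increasing order, through
  one full turn. Call a vertex \emph{active} if $\alpha$ is critical for it.
  For each vertex $v$ we store $\nxt(v)$, its first critical orientation
  after $\alpha$. For an orientation $\theta$ strictly between $\alpha$ and
  $\min_v\nxt(v)$, which is regular, we store all sets $N(v)$ and the list
  of vertices sorted by $y$-coordinate. For every active vertex $t$ we list
  its frames at $\theta$ by Lemma~\ref{lem:scan} and output their cells. The
  lifetime of such a frame runs from $\alpha$ to the smallest value
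  $\nxt(v)$ among its pins.

  For the first $\alpha$ we compute the stored data in $O(n^2)$ time. To
  advance, set $\alpha=\min_v\nxt(v)$. The active vertices are those
  attaining this minimum. Recompute $\nxt(v)$ for each of them, choose the
  new $\theta$, and recompute their sets $N(v)$. Then remove them all from
  the sorted list and reinsert them one by one. The inactive vertices keep
  their data and their relative order. By brute force, all of this takes
  $O(n)$ time per active vertex, as does the listing of frames. Each vertex
  is active fewer than $4n$ times, which gives the stated bounds.

  Now let $R\subseteq P$ be axis-aligned at a regular orientation, and take
  the box $B$ of Lemma~\ref{lem:cover}. Rotate the axes backward until the
  orientation first becomes critical for one of the vertices that lay on the
  sides of $B$, and call that vertex $t$. Critical orientations are
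  invariant under quarter turns, so we may assume that $t$ lies on the top
  side of $B$. Then $R$ is in the cell of a frame $(W,B)$ of $t$ whose
  lifetime begins at an orientation $\alpha$ critical for $t$. When the
  algorithm visits $\alpha$, the vertex $t$ is active and the chosen
  $\theta$ lies in this lifetime. By Lemma~\ref{lem:persist} the algorithm
  lists $(W_\theta,B_\theta)$, and so it outputs a cell containing $R$.

  Any other rectangle of positive area in $P$ is a limit of such rectangles:
  shrink it slightly about its center, so that it lies in the interior of
  $P$, and then rotate it slightly. The union of the finitely many listed
  cells is closed, so it contains this rectangle too.
\end{proof}

\section{Computing the largest rectangles}
It remains to optimize over each cell. We use the following standard
consequence of cylindrical algebraic decomposition~\cite{Collins,BPR}.
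Suppose that a subset of $\mathbb R^d$ is defined by a first-order formula
with $O(1)$ variables and $O(1)$ polynomial equations and inequalities of
bounded degree. Then in $O(1)$ time we can compute a quantifier-free
description of it of constant size, find a point in it if it is nonempty,
decide whether it is finite, and list its $O(1)$ points if it is.

Represent orientations by direction vectors. A lifetime has length at most
$\pi/2$, so the condition $\varphi\in I$ amounts to two linear inequalities.
By~\eqref{eq:room}, and because closure is expressible in first-order terms,
each cell is defined by a formula of the above kind. So are the maximum area
in a nonempty cell, which exists by compactness, and the set of rectangles in
the cell that attain it. We therefore obtain both in $O(1)$ time per cell.

Run the algorithm of Lemma~\ref{lem:cells} and keep the best rectangle found
so far. The cells contain only rectangles in $P$, and together they contain
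all those of positive area. Hence a largest rectangle exists, and we find one
in $O(n^3)$ time and $O(n)$ space.

To report all largest rectangles, run the algorithm again and output, for
each cell, the set of its rectangles whose area is the maximum just found. If
$P$ has finitely many largest rectangles, each of these sets is an explicit
list of $O(1)$ rectangles. The output has size $O(n^3)$, and this proves
Theorem~\ref{thm:main}. A rectangle may be output more than once. If a list
without repetitions is wanted, sorting produces it in $O(n^3\log n)$ time and
$O(n^3)$ space, which is still within the bounds of~\cite{CLA}.

\section{Discussion}
The objective function is used only in the last section. The same cells
therefore give, within the same bounds, a largest square or a largest
rectangle whose aspect ratio lies in a given closed range. Cabello et
al.~\cite{Cabello} constructed convex polygons containing $\Omega(n^3)$
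rectangles whose corners touch pairwise different sets of edges. For this
reason Choi et al.~\cite{CLA} saw room to remove only the logarithmic factor
from their running time, and Theorem~\ref{thm:main} removes it. The
construction constrains only algorithms that visit all these rectangles. We
do not know whether a largest rectangle can be found in $O(n^{3-\varepsilon})$
time for some $\varepsilon>0$.

\end{document}
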